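# A short proof of Ratner's property for special flows under roofs of bounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanigowski proved the weak Ratner property for special flows over rotations of bounded type, under roofs of bounded variation with no singular continuous part, non-zero sum of jumps, and a tail condition on the jumps. We give a short, self-contained proof that does not use weak mixing. A further counting argument shows that the weak Ratner property holds without the tail condition.

## 1. Statements and previous work

### Setting

Let $\lambda$ be Lebesgue measure on $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ be the distance to the nearest integer. Let $\alpha=[0;a_1,a_2,\dots]$ have bounded partial quotients and denominators $q_s$. Put $C=\sup_i a_i+1$. Then
$$\|n\alpha\|\ge \frac1{2Cn}\qquad(n\ge1),\tag{1}$$
because $q_s\le n<q_{s+1}$ gives $\|n\alpha\|\ge\|q_s\alpha\|\ge 1/(2q_{s+1})\ge1/(2Cq_s)$.

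The roof $f:\mathbb T\to[a,b]$, with $a>0$, is left-continuous, has bounded variation, and has no singular continuous part. Write $d_i=f(\beta_i^-)-f(\beta_i^+)$ for its jumps. For every arc $[x,y)$,
$$f(y)-f(x)=\int_{[x,y)}f'\,d\lambda-\sum_{\beta_i\in[x,y)}d_i.\tag{2}$$
Put
$$V=\sum_i|d_i|,\qquad S=\sum_i d_i=\int f'\,d\lambda,\qquad D=\Big\{\sum_i n_id_i:\ n_i\in\{0,1,\dots,2C\}\Big\}.$$

Define $f^{(k)}$ for $k\in\mathbb Z$ by $f^{(0)}=0$ and $f^{(k+1)}(x)=f^{(k)}(x)+f(x+k\alpha)$. The special flow acts on $\{(x,s):0\le s<f(x)\}$ by
$$T_t(x,s)=\big(x+k\alpha,\ s+t-f^{(k)}(x)\big),\qquad\text{where } f^{(k)}(x)\le s+t<f^{(k+1)}(x).$$
It preserves normalized Lebesgue measure $\mu$. The metric is $\operatorname{dist}((x,s),(y,s'))=\|x-y\|+|s-s'|$.

Fix $\gamma>0$. A pair $(z,z')$ is *$(\varepsilon,\kappa,N)$-matched with shift $\rho$* if there are integers $M,L\ge N$ with $L\ge\kappa M$ such that
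$$\operatorname{dist}(T_{n\gamma}z,\,T_{n\gamma+\rho}z')<\varepsilon$$
for more than $(1-\varepsilon)L$ integers $n\in[M,M+L]$.

Let $P\subset\mathbb R\setminus\{0\}$ be compact. The flow has *property $R(\gamma,P)$* if for every $\varepsilon>0$ there is $\kappa>0$ with the following property. For every $N$ there are $\delta>0$ and a set $Z$ with $\mu(Z)>1-\varepsilon$ such that any $z,z'\in Z$ on different orbits with $\operatorname{dist}(z,z')<\delta$ are $(\varepsilon,\kappa,N)$-matched with a shift in $P$. It suffices to check this for small $\varepsilon$.

The *weak Ratner property* means that, for some $P$, property $R(\gamma,P)$ holds for uncountably many $\gamma$. This definition is from [FL2], following Ratner [R].

### Results

**Theorem 1** (Kanigowski [K1, Theorem 1.1]). *Suppose that $S\ne0$ and that, for some $j\in\mathbb N$ and $\theta>0$,*
$$\sum_{i>j}|d_i|\le\frac{|S|}{(2+\theta)(2C+1)((2C+1)^j+1)}.\tag{T}$$
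*Then $(0,|S|)\setminus(D\cup-D)$ is open and non-empty. Let $p$ be any point of it, and put $P=(\operatorname{sgn}S)p-D$. Then the flow has property $R(\gamma,P\cup-P)$ for every $\gamma>0$. The shift can be taken in $P$ when $z'$ is to the right of $z$, and in $-P$ when it is to the left.*

**A note on the sign.** The arXiv version of [K1] prints $P$ instead of $P\cup-P$. Its proof assumes $x<y$, and exchanging the two points reverses the shift. The earlier theorem of Frączek and Lemańczyk [FL1, Theorem 8 of the arXiv version] has $P\cup-P$. Both signs are necessary: the Appendix gives a counterexample to the one-signed statement. The Appendix is not used in the proofs of the theorems.

**Theorem 2.** *Suppose only that $S\neq0$. Choose $r\ge1$ with $\sum_{i>r}|d_i|\le|S|/(8C)$. Then for every $\gamma>0$ the flow has property $R(\gamma,P_*)$, where*
$$P_*=\Big\{\rho:\ \frac{|S|}{32Cr}\le|\rho|\le2CV\Big\}.$$

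Theorem 2 covers, for example, $d_i=2^{-i}$ and $d_i=i^{-2}$, both of which violate (T). To my knowledge it is new.

### Previous proofs, and what is new

Frączek and Lemańczyk [FL1] treated finitely many jumps. The proof of Theorem 1 in [K1], the only one I know, has four parts:

1. an estimate for the absolutely continuous part of $f$, quoted from [FL1];
2. an analysis of Birkhoff sums between consecutive denominators, with the series of jumps truncated;
3. a criterion quoted from [FL2], which passes from Birkhoff sums to the flow provided that $T_\gamma$ is ergodic;
4. a proof of weak mixing, needed for part 3, which uses approximation in variation, the Denjoy–Koksma inequality and oscillatory integrals.

The sequel [K2] gives another route to weak mixing and a stability theorem, and relies on the same criterion.

Here part 4 disappears. Ergodicity serves only to keep most sampled points away from the roof and the floor, and Markov's inequality does that for any measure-preserving map. Parts 1–3 reduce to one short lemma and one proposition, with no truncation of the series and no choice of denominators. Besides (1) and basic measure theory, the only tool is Birkhoff's theorem. The proof also gives $\kappa$ of order $\varepsilon^4$, however slowly the series of jumps converges.

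Several ideas are borrowed. The set $D$, the bounded overlap of rotated arcs, and the comparison of orbits away from the roof come from [FL1]. Pigeonholing the variation appears in [K2, §5]. Comparing different shifts to find a non-zero one appears in [K2, §4].

## 2. Overlaps of rotated arcs

For a half-open arc $I$ of length $h$, put
$$c_k=\sum_{0\le j<k}\mathbf 1_{I+j\alpha}.$$

**Lemma 3.** *Let $0\le k\le1/h$.*

(a) *We have $0\le c_k\le2C$.*

(b) *For each $g\in L^1(\mathbb T)$, we have $\int c_kg\,d\lambda=kh\int g\,d\lambda+o(1)$ as $h\to0$, uniformly in $k$ and in the position of $I$.*

*Proof.* (a) The number $c_k(t)$ counts the points $t-j\alpha$, $0\le j<k$, that lie in $I$. By (1), these points are at least $h/(2C)$ apart.

(b) For constant $g$ there is no error. For $g(t)=e^{2\pi int}$ with $n\ne0$, summing a geometric series gives $|\int c_kg\,d\lambda|\le2h/|1-e^{2\pi in\alpha}|$. The general case follows because trigonometric polynomials are dense in $L^1$ and $|c_k-kh|\le2C$. ∎

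Given nearby points $x\ne y$, write $y=x+\sigma h$ with $h=\|x-y\|$ and $\sigma=\pm1$. Take $I$ to be the short arc $[x,y)$ or $[y,x)$. Summing (2) along the orbit gives
$$\Delta_k:=f^{(k)}(y)-f^{(k)}(x)=\sigma\Big(\int c_kf'\,d\lambda-\sum_ic_k(\beta_i)d_i\Big).\tag{3}$$

## 3. Matching nearby orbits

**Proposition 4.** *Fix $\gamma>0$ and $0<\varepsilon<1$. There are $\kappa>0$ and a set $Z$ with $\mu(Z)>1-\varepsilon$ such that, for every $u\in(0,1]$ and every $N$, the following holds for some $\delta>0$.*

*Let $z=(x,s)\in Z$ and $z'=(y,s')$ satisfy $x\ne y$ and $\operatorname{dist}(z,z')<\delta$. Then there is an integer $m\ge0$ with $u-\varepsilon<mh\le u$ such that $(z,z')$ is $(\varepsilon,\kappa,N)$-matched with shift*
$$\rho=\sigma\Big(uS-\sum_ic_m(\beta_i)d_i\Big).\tag{4}$$

*Proof.* Put $\eta=\min(\varepsilon,a\varepsilon^2/8)$. Choose an integer $K>1/\varepsilon$ with $(2C+1)V/K<\eta$, and put $\kappa=a/(2bK^2)$.

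**Step 1: the set $Z$.** Let $B$ be the set of points $(x,s)$ with $s<\eta$ or $s>f(x)-\eta$. Then $\mu(B)\le2\eta/a\le\varepsilon^2/4$. Put
$$B_n(z)=\#\{0\le j<n:\ T_{j\gamma}z\in B\}.$$
By Birkhoff's theorem, which needs no ergodicity, $B_n/n$ converges almost everywhere to a function $\varphi\ge0$ with $\int\varphi\,d\mu=\mu(B)$. Markov's inequality gives $\mu\{\varphi\ge\varepsilon/2\}\le\varepsilon/2$. By Egorov's theorem there is a set $Z$ with $\mu(Z)>1-\varepsilon$ on which $\varphi<\varepsilon/2$ and the convergence is uniform.

Now fix $u$ and $N$. All asymptotic statements below are as $\delta\to0$, uniformly in the pair $(z,z')$.

**Step 2: a window on which $\Delta_k$ is almost constant.** Let $\ell=\lfloor u/(K^2h)\rfloor$, so that $\ell\to\infty$ and $K^2\ell\le1/h$. For $0\le k\le K^2\ell$, the quantity $\sum_ic_k(\beta_i)|d_i|$ is non-decreasing in $k$. By Lemma 3(a) it lies in $[0,2CV]$.

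Cut $[(K^2-K)\ell,\,K^2\ell]$ into $K$ intervals of length $\ell$. On one of them, say $[m,m+\ell]$, this quantity increases by at most $2CV/K$. Define $\rho$ by (4).

For $k\in[m,m+\ell]$ we have $0\le u-kh\le1/K+o(1)$. In particular, $u-\varepsilon<mh\le u$ for small $\delta$. By (3) and Lemma 3(b),
$$|\Delta_k-\rho|\le\frac{|S|}K+\frac{2CV}K+o(1).$$
Since $|S|\le V$, for small $\delta$ we obtain
$$|\Delta_k-\rho|+\operatorname{dist}(z,z')<\eta\qquad(m\le k\le m+\ell).\tag{5}$$

**Step 3: the matching.** Let $M,\dots,M+L$ be the integers $n$ such that
$$f^{(m)}(x)\le s+n\gamma<f^{(m+\ell)}(x).$$
Since $a\le f\le b$ and $\ell\le m\le K^2\ell-\ell$,
$$\frac{a\ell-b}\gamma\le M\le\frac{bK^2\ell}\gamma,\qquad L\ge\frac{a\ell}\gamma-2.$$
So $M,L\ge N$ and $L\ge\kappa M$ for small $\delta$. By Step 1, the number of these $n$ with $T_{n\gamma}z\in B$ is
$$B_{M+L+1}(z)-B_M(z)=(L+1)\varphi(z)+o(M+L),$$
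which is less than $\varepsilon L$ for small $\delta$.

Take any other $n\in[M,M+L]$. Then $T_{n\gamma}z$ lies over $x+k\alpha$ for some $m\le k<m+\ell$. For $j=k$ and $j=k+1$, inequality (5) shows that the two numbers
$$s+n\gamma-f^{(j)}(x)\qquad\text{and}\qquad s'+n\gamma+\rho-f^{(j)}(y)$$
differ by less than $\eta-h$. Since $T_{n\gamma}z\notin B$, the first is at least $\eta$ for $j=k$ and at most $-\eta$ for $j=k+1$. Hence the second is positive for $j=k$ and negative for $j=k+1$.

Thus $T_{n\gamma+\rho}z'$ lies over $y+k\alpha$, and the two numbers for $j=k$ are the heights of the two points. The distance between the points is therefore less than $h+(\eta-h)\le\varepsilon$. ∎

## 4. Proofs of the theorems

Points on different orbits have $x\neq y$, so Proposition 4 applies to them.

**Proof of Theorem 1.** The set $D$ is compact, being a continuous image of $\{0,\dots,2C\}^{\mathbb N}$. It is covered by $(2C+1)^j$ intervals of length $2C\sum_{i>j}|d_i|$, so (T) gives $\lambda(D)<|S|/2$. Hence $(0,|S|)\setminus(D\cup-D)$ is open and non-empty. For $p$ in this set, $P$ is compact and does not contain $0$.

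Apply Proposition 4 with $u=p/|S|$. By Lemma 3(a), the shift (4) lies in $\sigma P$. ∎

**Proof of Theorem 2.** Let $Q=4Cr$ and $\varepsilon\le1/Q$. Apply Proposition 4 to the same pair with $u=j/Q$ for $j=1,\dots,Q$, using the smallest of the $Q$ values of $\delta$. This gives integers $0\le m_1<\dots<m_Q\le1/h$ and shifts $\rho_1,\dots,\rho_Q$, each of which matches the pair. We show that some $\rho_j$ lies in $P_*$.

Every $\rho_j$ satisfies the upper bound, since
$$|\rho_j|=\Big|\sum_i\big(j/Q-c_{m_j}(\beta_i)\big)d_i\Big|\le2CV.$$

For the lower bound, put $m_0=0$, $\rho_0=0$ and $e_{ij}=c_{m_j}(\beta_i)-c_{m_{j-1}}(\beta_i)$. The $e_{ij}$ are non-negative integers with $\sum_je_{ij}\le2C$, and
$$\sigma(\rho_j-\rho_{j-1})=\frac SQ-\sum_ie_{ij}d_i.$$
At most $2Cr=Q/2$ indices $j$ have $e_{ij}\ne0$ for some $i\le r$. Summing $|\rho_j-\rho_{j-1}|$ over the remaining indices gives
$$2Q\max_j|\rho_j|\ \ge\ \frac{|S|}2-2C\sum_{i>r}|d_i|\ \ge\ \frac{|S|}4.$$
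So $|\rho_j|\ge|S|/(32Cr)$ for some $j\ge1$. ∎

## Appendix. Both signs are needed

This appendix only justifies the note on the sign in Section 1.

Take $\alpha=(\sqrt5-1)/2$, $f(x)=1+x$ on $(0,1]$, and $p=1/8$. Then $C=2$, $S=1$, $D=\{0,\dots,4\}$, condition (T) holds, and $P=\{\frac18,-\frac78,\dots,-\frac{31}8\}$.

**Proposition 5.** *This flow has neither property $R(1,P)$ nor property $R(1,-P)$.*

*Proof.* Suppose it has one of them. Take $\varepsilon=1/100$, the corresponding $\kappa$, and an integer $A\ge1+1/\kappa$. Here (3) reads $\Delta_k=\sigma(kh-c_k(0))$, so
$$|\Delta_k|\le4\quad\text{and}\quad\Delta_k\equiv\sigma kh\pmod 1\qquad(0\le k\le1/h).\tag{6}$$

**Step A: a matching forces $\Delta_k$ to approach the shift.** Let $N$ be large and $h=\|x-y\|$ small, in terms of $A$. Suppose that $y-x\notin\mathbb Z\alpha$, that $0\le s<1$, and that $((x,s),(y,s))$ is $(\varepsilon,\kappa,N)$-matched with a shift $\rho$, where $|\rho|\le4$. We claim that
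$$|\Delta_k-\rho|<\varepsilon\quad\text{for some }0\le k\le A/h.$$

For $j\in\mathbb Z$ put
$$h_j=\|y+j\alpha-x\|>0,\qquad E_j(k)=f^{(k+j)}(y)-f^{(k)}(x)-\rho.$$
Call $k$ a *$j$-hit* if $h_j<\varepsilon$ and $|E_j(k)|<\varepsilon$. If $n$ is a matching time and $T_n(x,s)$ lies over $x+k\alpha$, then $k$ is a $j$-hit for some $j$. Since $1\le f\le2$, some interval $\Lambda\subset[0,M+L]$ of length at most $L$ therefore contains more than $L/3$ hits.

To a $j$-hit $k_0$ attach the block $[k_0,k_0+1/(2h_j)]$. By the cocycle identity, (6) applies to increments of $E_j$, with $h_j$ in place of $h$. If $k$ in the block is a $j'$-hit, then
$$|j-j'|\le|E_j(k)-E_{j'}(k)|<5,\qquad\|(j-j')\alpha\|<2\varepsilon.$$
So $j'=j$ by (1). The congruence in (6) then gives $(k-k_0)h_j<2\varepsilon$. Thus the block contains at most $1+2\varepsilon/h_j\le3\varepsilon/h_j$ hits, which is $6\varepsilon$ times its length.

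Cover the hits in $\Lambda$ by disjoint blocks, each starting at the first uncovered hit. All blocks but the last lie in $\Lambda$. So the last block, with data $k_0$ and $j$, contains more than $L/3-6\varepsilon L>L/4$ hits. Hence $h_j<1/L$.

Since $k_0\le M+L\le AL$, applying (6) at most $A$ times gives $|E_j(0)|\le4A+\varepsilon$. Therefore $|j|\le|f^{(j)}(y)|\le4A+5$. But $\|j\alpha\|\le h+1/N$, so (1) forces $j=0$. Then $k_0\le AL\le A/h$, which proves the claim.

**Step B: an arc on which the discrepancy stays positive.** Let $q$ be a large odd Fibonacci number and put $h=\|q\alpha\|/2$. Then $h\notin\mathbb Z+\mathbb Z\alpha$. Also $qh<1/4$, because $q\|q\alpha\|\to1/\sqrt5$. Put $H=(0,h]$, $k_*=\lfloor A/h\rfloor$ and
$$W_k(x)=\#\{0\le j<k:\ x+j\alpha\in H\}-kh.$$
For the pair $(x,x-h)$ we have $\Delta_k=W_k(x)$. We claim that some $x\in H$ satisfies
$$W_k(x)\ge3/8\qquad(1\le k\le k_*).\tag{7}$$

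Call $k\ge1$ a *return* of $x\in H$ if $x+k\alpha\in H$. At a return,
$$\|2W_k(x)\|=\|kq\alpha\|\le qh<1/4,$$
so $W_k(x)\notin[1/8,3/8]$.

Suppose the claim fails. Returns have bounded gaps, and $W_k(x)$ can only decrease from a time $k\geq 1$ to the first return at or after $k$. So every $x\in H$ has a return $k$, bounded independently of $x$, with $W_k(x)<1/8$. Concatenate such returns. A value below $1/4$ at a return is in fact below $1/8$. By induction, $W_k(x)<1/8$ along an infinite sequence of returns with uniformly bounded gaps.

Every orbit enters $H$ in bounded time, so $G=\sup_{k\ge0}W_k$ is bounded on $\mathbb T$. We finish with the classical coboundary argument (compare [P]). We have $G(x)\ge W_1(x)+G(x+\alpha)$. Both sides have the same integral, so they agree almost everywhere. Then $e^{2\pi iG}$ is an eigenfunction of the rotation with eigenvalue $e^{2\pi ih}$. This contradicts $h\notin\mathbb Z+\mathbb Z\alpha$ and proves the claim.

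The functions $W_1,\dots,W_{k_*}$ are constant on the half-open arcs cut out by the points $-j\alpha$ and $h-j\alpha$, $0\le j<k_*$. These arcs have length at least $h/(24A)$. This follows from (1), the inequality $\|h+j\alpha\|\ge\frac12\|(2j\pm q)\alpha\|$, and $2k_*+q\le3A/h$. So (7) holds on a half-open arc $H'\subset H$ of length $h/(24A)$.

**Step C: the contradiction.** Let $w=\lfloor1/(8h)\rfloor$ and $F=\bigcup_{0\le j<w}(H'-j\alpha)$. By (1) the union is disjoint, and a point of $H'-j\alpha$ first enters $H$ at time $j$. Hence, for $x\in F$ and $0\le k\le k_*$,
$$W_k(x)\in[-\tfrac18,0]\cup[\tfrac14,\infty).$$
This set is at distance $1/8$ from $P$.

Take $N$ as in Step A, and the corresponding $\delta$ and $Z$. For some $s\in[0,1)$, the set $Y=\{x:(x,s)\in Z\}$ has positive measure. As $q\to\infty$, Lemma 3(b) with $g=\mathbf 1_Y$ gives $\lambda(F\cap Y)\to\lambda(Y)/(192A)$. Meanwhile $\lambda(Y\setminus(Y+h))\to0$. So for large $q$ there is $x\in F$ with $x,x-h\in Y$.

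The points $(x,s)$ and $(x-h,s)$ lie in $Z$, on different orbits, at distance $h<\delta$. By Step A they are not matched with any shift in $P$. In the opposite order, they are not matched with any shift in $-P$. This is a contradiction. ∎
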